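\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\zo}{\{0,1\}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\her}{\mathsf{her}}
\newcommand{\mon}{\mathsf{mon}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\Inf}{\mathsf{I}}
\newcommand{\eps}{\varepsilon}

\title{Sharp Constants in Adjacency Labels for\\ Subgraphs of Cartesian Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

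\begin{document}
\maketitle

\begin{abstract}
Let $\cF$ be a hereditary graph class with adjacency labels of size $s(n)$. We label the induced
subgraphs of Cartesian products of graphs in $\cF$ with $2s(n)+(2+o(1))\log n$ bits, and all their
subgraphs with a further $(1+o(1))\mu(n)$ bits, where $\mu(n)$ is their maximum density. None of these
coefficients can be lowered. In particular, taking products can double the label size. For finite
$\cF$ we find the asymptotically optimal size, which is $(2+o(1))\log n$ for both subgraphs and induced
subgraphs of hypercubes. This sharpens a theorem of Esperet, Harms, and Zamaraev [ICALP 2023].
\end{abstract}

\section{Introduction}

Esperet, Harms, \& Zamaraev \cite{EHZ23} gave adjacency labeling schemes for subgraphs of Cartesian
products that are optimal up to constant factors. In this paper we determine the best possible
constants in their theorem. This requires a new labeling scheme, and a lower bound that goes beyond
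counting graphs.

\paragraph*{Adjacency labeling.}
A \emph{labeling scheme} for a graph class $\cF$ is a decoder $D:\zo^*\times\zo^*\to\zo$ for which each
$G\in\cF$ has a labeling $\ell:V(G)\to\zo^*$ with
\[
  D(\ell(x),\ell(y))=1 \iff xy\in E(G) \qquad\text{for all distinct } x,y\in V(G).
\]
The scheme has \emph{size} $s(n)$ if labels of at most $s(n)$ bits suffice for all graphs with at most
$n$ vertices. We allow repeated labels. The schemes that we construct have distinct labels, so they give
induced-universal graphs with $O(2^{s(n)})$ vertices \cite{KNR92}. The leading constant of a
logarithmic label size is thus the exponent of a universal graph. Optimal leading constants are known
for trees \cite{ADK17}, planar graphs \cite{DEG21}, proper minor-closed classes \cite{DGJ26}, and
hereditary classes with $2^{\Omega(n^2)}$ graphs \cite{BEGS21}.

\paragraph*{Cartesian products.}
The vertices of $G_1\square\dotsm\square G_d$ are the tuples $x$ with $x_i\in V(G_i)$. An edge moves
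one coordinate along an edge of its factor and fixes the others. Let $\cF$ be hereditary, that is,
closed under induced subgraphs. We denote by $\her(\cF^\square)$ the class of induced subgraphs, and by
$\mon(\cF^\square)$ the class of all subgraphs, of products of any number of graphs from $\cF$.

Chepoi, Labourel, \& Ratel \cite{CLR20} obtained labels for $\mon(\cF^\square)$ from bounds on its
degeneracy $\delta(n)$, which for hypercubes gives $O(\log^2 n)$ bits. Harms \cite{Har20} used
randomized communication to reach $O(\log n)$ for induced subgraphs of hypercubes (see also
\cite{HWZ22}), and Alecu et al.\ \cite{AAA23} bounded the number of these graphs directly. The best
general bounds that we know of are those of \cite{EHZ23}:
\[
  2s(n)+O(\log n) \text{ for } \her(\cF^\square), \qquad
  2s(n)+O(\delta(n)+\log n) \text{ for } \mon(\cF^\square).
\]
They leave the exponent of the universal graphs undetermined, even for hypercubes. They also leave open
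whether $2s(n)$ can be replaced by $s(n)$.

\paragraph*{Results and techniques.}
Write $|G|$ and $e(G)$ for the numbers of vertices and edges of $G$, take logarithms in base 2, and
define
\[
  \mu(n)=\max\Big\{\frac{e(H)}{|H|} : H\in\her(\cF^\square),\ |H|\le n\Big\},\qquad
  \rho=\sup\Big\{\frac{e(G)}{|G|\log|G|} : G\in\cF,\ |G|\ge2\Big\}.
\]
Note that $\mu(n)\le\delta(n)\le 2\mu(n)$. We prove:

\begin{theorem}\label{thm:main}
Let $\cF$ be a hereditary class with a labeling scheme of size $s(n)$. There are labeling schemes of
size:
\begin{enumerate}[itemsep=0pt]
\item $2s(n)+(2+o(1))\log n$ for $\her(\cF^\square)$;
\item $2s(n)+(1+o(1))\mu(n)+(2+o(1))\log n$ for $\mon(\cF^\square)$;
\item $2s(n)+(\max\{2,1+\rho\}+o(1))\log n$ for $\mon(\cF^\square)$, if $\cF$ has bounded degeneracy.
\end{enumerate}
\end{theorem}

\noindent
The next theorem shows that no coefficient in parts 1 and 2 can be lowered, however much the others
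are raised. (For the coefficient of $\mu(n)$, let $\cF$ be the complete graphs.)

\begin{theorem}\label{thm:lower}
\begin{enumerate}[itemsep=0pt]
\item Let $\cF$ be hereditary with $K_2\in\cF$. Every scheme for $\her(\cF^\square)$ has size at least
$(2-o(1))\log n$. Every scheme for $\mon(\cF^\square)$ has size at least $\mu(n)-1$, and at least
$(1+\rho-o(1))\log n$ if $\rho<\infty$.
\item There is a hereditary class $\cF$ with a scheme of size $s(n)$, and an infinite sequence of $n$
along which $\mu(n)+\log n=o(s(n))$ and every scheme for $\her(\cF^\square)$, and hence for
$\mon(\cF^\square)$, has size at least $(2-o(1))s(n)$.
\end{enumerate}
\end{theorem}

\noindent
Finite classes have $s(n)=O(1)$, so for them the bounds meet.

\begin{corollary}
For every finite hereditary class $\cF$ containing $K_2$, the optimal label size is $(2+o(1))\log n$
for $\her(\cF^\square)$ and $(\max\{2,1+\rho\}+o(1))\log n$ for $\mon(\cF^\square)$. In particular,
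the smallest induced-universal graphs for subgraphs of hypercubes, and for induced subgraphs of
hypercubes, both have $n^{2+o(1)}$ vertices.
\end{corollary}

For subgraphs of powers of $K_q$ the constant is $\max\{2,1+\frac{q-1}{2\log q}\}$, so deleting edges
is asymptotically free exactly when $q\le6$. The class of all complete graphs also has $s(n)=O(1)$.
Hence $(2+o(1))\log n$ bits are optimal for recognizing Hamming distance 1 among $n$ strings over an
arbitrary alphabet.

The function $s(n)$ in Theorem~\ref{thm:lower}(2) has long plateaus. When $s(n)$ grows steadily at a
polynomial rate, the factor 2 can be removed.

\begin{proposition}\label{prop:poly}
Let $\cF$ be hereditary with a scheme of size $s(n)$, where $s(n)/n^c$ is positive and nondecreasing
for some $c>0$. Then $\her(\cF^\square)$ and $\mon(\cF^\square)$ have schemes of size $(1+o(1))s(n)$
and $(1+o(1))s(n)+\mu(n)$, respectively.
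\end{proposition}

\noindent
We do not know whether it can also be removed for smooth, slowly growing bounds such as $\log^2 n$.

We keep the three phases of \cite{EHZ23}, and we reuse their Hamming distance sketch and their
XOR-labeling. The first and third phases are otherwise replaced. In the first, a string is located in a
trie of prefixes and in a trie of suffixes, a device from dictionary look-up with one error
\cite{BG96,AKL00}. Each location costs $\log n$ bits. We make the two locations share bits wherever the
graph is dense, which frees the space needed to describe deleted edges. The third phase stores these
edges in the solution of a linear system, as in retrieval data structures \cite{DP08}.

The proof of Theorem~\ref{thm:lower}(2) shows that two adjacent labels must carry the information of
both labels in one factor, in addition to the entropy contributed by the other factors. It uses a union
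bound over collections of graphs, in the spirit of Hatami \& Hatami \cite{HH22}, and it removes
correlations by conditioning, as in \cite{RT12,BH16}. It was also guided by the lower bounds for private
simultaneous messages \cite{FKN94,AHMS20}.

\section{Adjacency Labeling Scheme}

\paragraph*{Notation.}
We write $\dist$ for Hamming distance, and $x_{<i}$, $x_{\ge i}$, etc.\ for prefixes and suffixes. A
\emph{line} of $X\subseteq\Sigma^d$ in direction $i$ is a maximal subset of $X$ whose points agree
outside coordinate $i$. We call $X$ \emph{$t$-sparse} if every $Y\subseteq X$ satisfies
$\sum_\lambda(|\lambda|-1)\le t|Y|$, where $\lambda$ runs over the lines of $Y$. Entropy and mutual
information are denoted by $\Ent$ and $\Inf$; see \cite{CT06} for their standard properties.

\paragraph*{Strategy.}
Let $G$ be a subgraph of $G_1\square\dotsm\square G_d$ with vertex set $S\subseteq\Sigma^d$ of size
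$n$, and let $H$ be the subgraph of the product induced by $S$. Phase 1 decides whether $\dist(x,y)=1$,
Phase 2 decides adjacency in $H$, and Phase 3 decides adjacency in $G$.

To cope with repeated labels in the factors, we give each symbol in each coordinate a bit, called its
\emph{mark}. To \emph{resolve} a pair $x,y$ means to decide whether $\dist(x,y)$ is $0$, $1$, or larger
and, if they differ only in coordinate $i$, to output the mark of $x_i$ or that of $y_i$. Either mark is
acceptable.

It suffices to prove Theorem~\ref{thm:main} with an error $O(\eps\log n)$ for each fixed $\eps>0$ and
all large $n$, since $\eps$ can then tend to zero slowly. Each label records the parameters of the
scheme and the lengths of its fields. The exception is the field of Phase 2, which is placed last.

\subsection{Phase 1: Hamming Distance One}

For later use we give each $x\in S$ an integer weight $w(x)\ge1$. Let $W$ be the total weight and
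$L=\lceil\log W\rceil$. We will partition $[d]$ into $K$ \emph{blocks}, which we make consecutive by
reordering the coordinates. A \emph{$j$-fiber} is a maximal subset of $S$ whose points agree outside
block $j$.

\begin{proposition}\label{prop:blocks}
The set $S$ can be ordered so that each point has a later point on at most $\log|S|$ of its lines.
Moreover, if $\gamma>0$, $K=\lceil2^{3/\gamma}\rceil$, and $2^L>K$, then there is a partition into $K$
blocks for which every fiber is $\gamma L$-sparse.
\end{proposition}
\begin{proof}
Every nonempty $X\subseteq S$ has a point that lies on at most $\log|X|$ lines of $X$ of size at least
2. To see this, take a coordinate that is not constant on $X$, keep only the points with its least
frequent symbol, and use induction. Removing such points one at a time gives the order.

Now put each coordinate in a random block. Each $x$ has a later point in at most $L$ directions. The
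probability that some block gets more than $\gamma L$ of these is at most
$K2^LK^{-\gamma L}\le K2^{-2L}$, so for some partition this happens for no $x$. For a subset $Y$ of a
$j$-fiber, $\sum_\lambda(|\lambda|-1)$ counts the pairs of a point of $Y$ and a direction in which it
has a later point of $Y$. These directions lie in block $j$, so the sum is at most $\gamma L|Y|$.
\end{proof}

\noindent
We need a small extension of the sketch in \cite{EHZ23}.

\begin{proposition}\label{prop:sketch}
For every integer $b\ge1$ there are independent random maps $\phi_i:\Sigma\to\zo^{O(b)}$ such that,
with $\phi(x)=\bigoplus_i\phi_i(x_i)$, a fixed decoder resolves any given pair $x,y$ from
$\phi(x)\oplus\phi(y)$ with error probability at most $2^{-b}$. It never errs when $x=y$.
\end{proposition}
\begin{proof}
For each coordinate choose a random unit vector of $\zo^4$, and map each symbol independently to this
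vector or to zero with equal probability. By \cite[Proposition 2.5]{EHZ23}, the resulting difference
has weight at most 1 whenever $\dist(x,y)\le1$, and with probability at most $15/16$ otherwise. Repeat
this $O(b)$ times. To test equality, append a uniform string of $b+2$ bits for each symbol. Append
another such string for the symbols with mark 1, and zeros for the others. When $x,y$ differ only at
$i$, this last field tests whether $x_i$ or $y_i$ has mark 1.
\end{proof}

\paragraph*{Interval codes.}
We use a variant of Shannon--Fano--Elias coding. Fix an integer $B\ge4$. Consider a set of strings of
equal length, with positive integer weights of total at most $2^L$. Its \emph{trie} is the tree of their
prefixes, and the weight of a node is the total weight of the strings that extend it. A node is
\emph{minor} if it has less than a $1/B$ fraction of the weight of its parent.

We assign a half-open interval $I(v)$ to each node $v$, starting with $[0,1)$ at the root. Divide $I(v)$
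among the children of $v$ in proportion to their weights, in nondecreasing order of weight. If the minor
children receive a total length $\lambda>0$, choose within their part a dyadic interval $J(v)$ of length
in $(\lambda/4,\lambda/2]$, and shrink their intervals affinely into $J(v)$. Then:
\begin{enumerate}[itemsep=0pt,label=(T\arabic*)]
\item The children of $v$ have disjoint subintervals of $I(v)$, and the rightmost one is longest.
\item Distinct nodes $v,v'$ have $J(v)\neq J(v')$. Indeed, these intervals are disjoint unless one
node lies in the subtree of a minor child of the other, and then their lengths differ.
\end{enumerate}
A string $x$ with a $2^{-a}$ fraction of the total weight has at most $a/\log B$ minor prefixes, so
$|I(x)|\ge2^{-(1+2/\log B)a}$. Its \emph{interval code} is the binary name of a longest dyadic interval
in $I(x)$, and its \emph{position} $\pi(x)$ is the left endpoint of that interval. The code has at most
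$(1+2/\log B)a+2\le2L+2$ bits.

\begin{lemma}\label{lem:tries}
For every $\zeta\in(0,1/2)$ there are $B\ge2^{1/\zeta}$ and $\gamma>0$ such that, for all large $L$, some
decoder has the following property. Let $T_1,T_2$ be tries as above, where $T_2$ reads strings from
right to left. Let $X$ be a $\gamma L$-sparse set of strings that are leaves of both. Then each $x\in X$
can be given at most $\zeta L$ bits of advice so that the decoder resolves every pair in $X$ from their
advice and their interval codes in $T_1$ and $T_2$.
\end{lemma}
\begin{proof}
Subscripts on $I,J,\pi$ indicate the trie. Call $x$ \emph{tiny at $i$} if $x_{\le i}$ is minor in $T_1$
and $x_{\ge i}$ is minor in $T_2$. A node has at most $B$ children that are not minor. So on a line in
direction $i$, all but at most $2B$ points are tiny at $i$.

\medskip\noindent\emph{Step 1: tiny pairs.}
For each $i$ at which it is tiny, $x$ records $J_1(x_{<i})$, $J_2(x_{>i})$, and the mark of $x_i$. By
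(T2), distinct points record a common pair of intervals exactly when they differ in a single coordinate
and are both tiny there. There are at most $L/\log B$ records. The intervals are named by prefixes of
the two codes of $x$, whose lengths are strictly monotone in $i$. It therefore suffices to store the
marks and two subsets of $[2L+2]$ of size at most $L/\log B$. This takes $O(L\log\log B/\log B)$ bits.

Let $E$ be the graph of the remaining pairs at distance 1. By sparsity, every $Y\subseteq X$ spans at
most $2B\gamma L|Y|$ edges of $E$.

\medskip\noindent\emph{Step 2: a sparse supergraph of $E$.}
Let $xy\in E$ have direction $i$, with $\pi_1(x)<\pi_1(y)$. Its \emph{scale} is the pair of integers
$(p,q)$ with
\[
  B^{-p-1}<\pi_1(y)-\pi_1(x)\le B^{-p},\qquad B^{-q-1}<|I_2(y_{>i})|\le B^{-q}.
\]
Thus $0\le p,q\le O(L/\log B)$. Choose a multiple $z_1$ of $B^{-p-1}$ in $[\pi_1(x),\pi_1(y))$ and a
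multiple $z_2$ of $B^{-q-1}$ in $I_2(y_{>i})$. Call $(p,q,z_1,z_2)$ the \emph{type} of the edge. We
claim that the edges of any one type have a vertex cover of size $O(B\log B)$.

Let $P$ be the path of nodes of $T_1$ whose intervals contain $z_1$, stopped at the first node whose
interval has length at most $B^{-p-1}$, if there is one. Let $Q$ be the path of nodes of $T_2$ whose
intervals contain $z_2$. For an edge $xy$ as above, $y_{<i}$ lies on $P$, while $y_{>i}$ and all shorter
suffixes of $y$ lie on $Q$. Let $v$ be the longest prefix of $y$ on $P$. If $v=y_{<i}$, then $v$ and $Q$
determine the line containing the edge, and at most $2B$ points cover all edges of $E$ on that line. If
$v$ is longer, then $v$ and $Q$ determine $y$. So it is enough to show that $v$ takes $O(\log B)$ values.

Let $v_1,\dots,v_r$, from top to bottom, be its values other than the last node of $P$. Let $c_t$ be the
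child of $v_t$ on $P$. Some $y$ with $z_1<\pi_1(y)\le z_1+B^{-p}$ leaves $P$ at $v_t$. Hence $c_t$ is not
the rightmost child of $v_t$, and $I_1(c_t)$ lies to the left of $z_1+B^{-p}$. Suppose $r\ge3$. The
interval of the rightmost child of $v_2$ lies inside $I_1(c_1)$ and to the right of $z_1$, so (T1) gives
$|I_1(c_2)|\le B^{-p}$. It also gives $|I_1(c_{t+1})|\le|I_1(v_{t+1})|/2\le|I_1(c_t)|/2$. Therefore
\[
  B^{-p-1}<|I_1(v_r)|\le|I_1(c_{r-1})|\le2^{3-r}B^{-p}.
\]
So $r<\log B+3$, which proves the claim.

Choose a minimum vertex cover for each type, and let $C_{p,q}$ be the union of the covers of scale
$(p,q)$. Let $\Lambda(x)$ be the set of scales of the edges at $x$. Consider the neighbors $y$ of $x$ on
one side of $x$, in increasing order of $|\pi_1(y)-\pi_1(x)|$. Along this sequence $p$ does not
increase. The common prefix of $x$ and $y$ can only get shorter, so their common suffix can only get
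longer, and $q$ does not decrease. Hence $\Lambda(x)$ lies on two monotone lattice paths of length
$O(L/\log B)$. With $O(L/\log B)$ bits, $x$ stores $\Lambda(x)$ and its subset
$\{(p,q):x\in C_{p,q}\}$.

For distinct $x,y$, write $x\to y$ if some $(p,q)\in\Lambda(x)$ satisfies
\[
  y\in C_{p,q},\qquad |\pi_1(x)-\pi_1(y)|\le B^{-p},\qquad |\pi_2(x)-\pi_2(y)|\le B^{-q}.
\]
Let $F$ be the underlying undirected graph. It contains $E$, and the decoder can test adjacency in it.
For given $x,p,q$, such a point $y$ belongs to the cover of a type with $|z_1-\pi_1(x)|\le2B^{-p}$ and
$|z_2-\pi_2(x)|\le2B^{-q}$. There are $O(B^2)$ such types. So all out-degrees are at most
$\Delta=O(B^3L)$.

\medskip\noindent\emph{Step 3: separating $E$ from $F$.}
Within any subset of $X$, at least half of the points have $F$-degree at most $8\Delta$ and $E$-degree
at most $16B\gamma L$. Removing all such points repeatedly exhausts $X$ in at most $L+1$ rounds. Each $x$
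stores its round and answers for the set $Y$ of its $F$-neighbors in the same or later rounds. It must
describe two subsets of $Y$: its $E$-neighbors, and its $E$-neighbors in the directions $i$ where $x_i$
has mark 1.

Identify points with their codes in $T_1$, and let $Y'$ be either subset. Then $|Y|\le8\Delta$ and
$|Y'|\le16B\gamma L$. A random set that contains each possible code independently with probability
$\gamma\le1/2$ meets $Y$ in exactly $Y'$ with probability at least $2^{-\xi L}$, where
$\xi=O(B^3\gamma\log(1/\gamma))$. There are $2^{O(B^3L^2)}$ possible pairs $(Y,Y')$. By a union bound,
one fixed list of $O(B^3L^2)2^{\xi L}$ sets serves all of them, and $x$ stores two indices into this
list.

In total the advice has $O(L\log\log B/\log B+\xi L+\log L)$ bits. This is at most $\zeta L$ if we take
$B$ large, then $\gamma$ small, and then $L$ large.
\end{proof}

We now combine the blocks. Write $x^j$ for the restriction of $x$ to block $j$, and $x^{<j}$,
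$x^{\ge j}$, etc.\ for its restrictions to several blocks. For a partial string $z$, let $w(z)$ be the
total weight of the points of $S$ that extend $z$. Define
\[
  a_j(x)=\log\frac{w(x^{<j})}{w(x^{\le j})},\qquad
  b_j(x)=\log\frac{w(x^{>j})}{w(x^{\ge j})},\qquad m_j(x)=\min\{a_j(x),b_j(x)\}.
\]
Both $\sum_ja_j(x)$ and $\sum_jb_j(x)$ telescope to $\log(W/w(x))$. Over a $j$-fiber $\Phi$, each of
$2^{-a_j}$ and $2^{-b_j}$ sums to at most 1, so
\begin{equation}\label{eq:kraft}
  \sum_{x\in\Phi}2^{-m_j(x)}\le2 .
\end{equation}

\begin{lemma}\label{lem:hamming}
For every $\eps\in(0,1/2)$ there is $\gamma>0$ such that the following holds for every $K$ and all
sufficiently large $L$. If all fibers are $\gamma L$-sparse, then $S$ has distinct labels from which a
decoder depending only on $\eps,K,L$ resolves every pair, and the label of $x$ has at most
\[
  2\log\frac{W}{w(x)}-\sigma(x)+O(\eps L)\ \text{ bits},\qquad\text{where }\
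  \sigma(x)=\sum_{j=1}^K\min\{m_j(x),\eps^3L\}.
\]
\end{lemma}
\begin{proof}
Take $B$ and $\gamma$ from Lemma~\ref{lem:tries} with $\zeta=\eps^3$, and put
$\kappa=\lceil\eps^2L\rceil$.

\medskip\noindent\emph{Finding the block.}
Each $x$ gets a \emph{left code} for each block $j$. If $a_j(x)>\kappa$, this is the interval code of
$x^j$ in the trie of $\{y^j:y\in S,\ y^{<j}=x^{<j}\}$, where $y^j$ has weight $w(y^{\le j})$. Otherwise
the code is \emph{hashed}. Fix an independent uniform string $h_j(z)\in\zo^\kappa$ for each value $z$ of
block $j$. The code consists of the first $t=\lceil a_j(x)\rceil$ bits of $h_j(x^j)$ and a tie-breaking
number. This number distinguishes $x^j$ from the other values following $x^{<j}$ that give the same $t$
and the same $t$ bits. At most $2^t$ of these values give the same $t$, so the probability that $L$ of
them tie with $x^j$ is at most $1/L!$.

Define \emph{right codes} symmetrically, using $b_j$, tries that read from right to left, and the
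\emph{same} strings $h_j$. Since $2K2^L<L!$, we can fix the $h_j$ so that every tie-breaking number is at
most $L$. Each code also records its kind and its length.

If both codes of $x$ in block $j$ are hashed, we store only the longer prefix of $h_j(x^j)$, which saves
$m_j(x)$ bits. This applies to all but at most $2/\eps^2$ blocks, and the other blocks contribute at
most $2\eps L$ to $\sigma(x)$. So the codes fit within the stated bound.

The left code in block $j$ is a function of $x^{\le j}$, and it determines $x^j$ once $x^{<j}$ is fixed.
Hence the first block where the left codes of $x$ and $y$ differ is the first block where $x$ and $y$
differ. The right codes likewise give the last such block. It remains to resolve the pairs inside each
$j$-fiber $\Phi$, using $O(\eps L)$ bits per point over all $j$.

\medskip\noindent\emph{Pairs with two long points.}
Call $x\in\Phi$ \emph{short} if $m_j(x)\le\kappa$, and \emph{long} otherwise. The long points of $\Phi$
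have interval codes in the same two tries, so Lemma~\ref{lem:tries} resolves the pairs among them. A
point is long for at most $1/\eps^2$ values of $j$, so its advice has at most $\eps L$ bits in total.

\medskip\noindent\emph{Pairs with a short point.}
By \eqref{eq:kraft}, $\Phi$ has at most $2^{\kappa+1}$ short points. Let $M$ consist of these and of the
points of $\Phi$ that have short neighbors (at distance 1) in two different directions. Two strings at
distance 2 have only two common neighbors, so $|M|\le2^{2\kappa+2}$.

Draw $\lceil1/\eps\rceil$ independent sketches of $S$ from Proposition~\ref{prop:sketch} with
$b=5\kappa+6$. Every point stores its value under each of them, which takes $O(\eps L)$ bits. Say that $j$
is \emph{bad} for $x\in\Phi$ if none of the sketches resolves all pairs in $M\cup\{x\}$. One sketch
fails to do so with probability at most $2^{-\kappa}$, so $j$ is bad with probability at most
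$2^{-\eps L}$. This event depends only on the maps $\phi_i$ with $i$ in block $j$. For fixed $x$ the $K$
events are therefore independent, and at least $2/\eps$ of them occur with probability at most
$2^K2^{-2L}$. Fix the sketches so that every point has fewer than $2/\eps$ bad blocks.

Let $\psi$ be the first of these sketches that is correct on $M$. If there is none, let $\psi$ be any
other outcome of Proposition~\ref{prop:sketch} that is correct on $M$. For block $j$, each $y\in\Phi$
stores the following.
\begin{enumerate}[itemsep=0pt]
\item If $y\in M$, it stores the index of $\psi$ if $\psi$ is among the fixed sketches. Otherwise $j$ is
bad for $y$, and it stores $\psi(y)$. This resolves all pairs in $M$.
\item If $y\notin M$ and $j$ is not bad for $y$, it stores the index of a sketch that is correct on
$M\cup\{y\}$.
\item If $y\notin M$ and $j$ is bad for $y$, its short neighbors lie on one line through $y$. It stores
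the $\psi$-values of two of them (or of all, if there are fewer), and its own mark in that direction.
\end{enumerate}
In the last case, if two points are stored, then a short point is a neighbor of $y$ exactly when it is
within distance 1 of both. If fewer are stored, it is a neighbor exactly when it equals a stored point.
The decoder tests these conditions with $\psi$. The total cost is
$O(K\log(1/\eps)+\kappa/\eps)=O(\eps L)$ bits.
\end{proof}

\subsection{Phase 2: Induced Subgraphs}

This phase is the XOR-labeling of \cite[Lemmas 2.7 and 2.8]{EHZ23}, with the marks added.

\begin{lemma}\label{lem:xor}
For a suitable choice of marks, any labels that resolve all pairs of $S$ can be extended by $2s(n)+2$
bits so that they decide adjacency in $H$.
\end{lemma}
\begin{proof}
By heredity we may assume that $|G_i|\le n$ for all $i$. Let $\ell_i$ be a labeling of $G_i$ for the
decoder $D$ of $\cF$, and give $z\in V(G_i)$ the mark $D(\ell_i(z),\ell_i(z))$. Regard the strings of at
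most $s(n)$ bits as distinct elements of the field of order $2^{s(n)+1}$. Append
$\sum_i(\ell_i(x_i),\ell_i(x_i)^3)$ to the label of $x$.

Suppose $x,y$ differ only at $i$, and put $u=\ell_i(x_i)$, $v=\ell_i(y_i)$. Adding the new fields gives
$(u+v,u^3+v^3)$. If $u\ne v$, the identity $u^3+v^3=(u+v)^3+uv(u+v)$ yields $uv$, and hence $\{u,v\}$, to
which we apply $D$. If $u=v$, both marks equal $D(u,v)$.
\end{proof}

Part 1 of Theorem~\ref{thm:main} follows from Proposition~\ref{prop:blocks} and
Lemmas~\ref{lem:hamming} and~\ref{lem:xor}, with all weights equal to 1.

\subsection{Phase 3: Subgraphs}

We would like each edge of $H$ to cost one bit at one of its endpoints. However, we have no room to tell
the decoder which endpoint holds the bit. Instead, both endpoints contribute to it.

\begin{lemma}\label{lem:linear}
Let the vertices of $H$ have distinct names of at most $t$ bits. Let $c(x)\ge1$ be integers such that
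$e(H[Y])\le\sum_{x\in Y}c(x)$ for all $Y\subseteq V(H)$. For every spanning subgraph $G$ of $H$, each $x$
can be given a string of
\[
  c(x)+\log(1+\deg_H x)+O(\log(c(x)+t))
\]
bits so that, for $xy\in E(H)$, a fixed decoder decides whether $xy\in E(G)$ from the two names and
strings.
\end{lemma}
\begin{proof}
For each $c$ we fix a sequence of functions from names to $\bF_2^c$ with the following property. For
every set $Y$ of $r\ge1$ names and every linear surjection $\bF_2^Y\to\bF_2^{c'}$ with $c'\le c$, one of
the first $O(r(c+t))$ functions has $c$ coordinate functions whose restrictions to $Y$ map to a spanning
set. A random function works with probability at least $\prod_{i\ge1}(1-2^{-i})>1/4$, and there are
$2^{O(r(c+t))}$ choices of $Y$ and the surjection. So such a sequence exists, by a union bound over all
$r$.

By Hall's theorem, each edge can be assigned to an endpoint so that $x$ receives at most $c(x)$ edges.
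Give $x$ a list of $c(x)$ vectors in $\bF_2^{E(H)}$: the unit vectors of these edges, padded with zeros.
Together the lists span $\bF_2^{E(H)}$.

Now treat the non-isolated vertices $x$ one at a time, identifying $N_H(x)$ with the edges at $x$. The
quotient of $\bF_2^{E(H)}$ by the current lists of the other vertices has dimension at most $c(x)$, and
$\bF_2^{N_H(x)}$ maps onto it. So we can replace the list of $x$ by the coordinate functions of some
$f_x$ among the first $O((c(x)+t)\deg_Hx)$ members of the sequence, and the lists still span.

Finally, express the indicator vector of $E(G)$ in terms of the new lists. This gives
$u_x\in\bF_2^{c(x)}$ such that, for all $xy\in E(H)$,
\[
  xy\in E(G)\iff\langle u_x,f_x(y)\rangle+\langle u_y,f_y(x)\rangle=1 .
\]
Vertex $x$ stores $t$, $c(x)$, $u_x$, and the index of $f_x$.
\end{proof}

\begin{proposition}\label{prop:han}
Let $Y\subseteq S$ be nonempty. If every graph in $\cF$ with $t\le|Y|$ vertices has at most
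$\rho' t\log t$ edges, then $e(H[Y])\le\rho'|Y|\log|Y|$.
\end{proposition}
\begin{proof}
Each line $\lambda$ of $Y$ induces a graph in $\cF$. For $x$ uniform in $Y$, the chain rule gives Han's
inequality
\[
  \sum_\lambda|\lambda|\log|\lambda|=|Y|\sum_i\Ent(x_i\mid x_{<i},x_{>i})\le|Y|\,\Ent(x)=|Y|\log|Y| .
  \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts 2 and 3]
We may assume that $K_2\in\cF$. Run Phases 1 and 2 with $w(x)=1+\deg_Hx$, so that
$W\le n(1+2\mu(n))\le n^2$. Apply Lemma~\ref{lem:linear} with the labels of Phase 1 as names. The weight
of $x$ pays for the term $\log(1+\deg_Hx)$, so its label has at most
\begin{equation}\label{eq:total}
  2s(n)+2\log W-\sigma(x)+c(x)+O(\eps\log n+\log c(x))
\end{equation}
bits. Taking $c(x)=\lceil\mu(n)\rceil$ proves part 2.

For part 3, let $\cF$ have degeneracy at most $k$, so that $1/2\le\rho\le k$. Put $\theta=\eps^3L$, and
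use Proposition~\ref{prop:blocks} with $\gamma$ small enough that also $\gamma\le\eps^3/(4k)$. We claim
that every nonempty subset $Y$ of a $j$-fiber satisfies
\begin{equation}\label{eq:hall}
  e(H[Y])\le\rho\sum_{x\in Y}\big(\min\{m_j(x),\theta\}+3\big).
\end{equation}
If $|Y|\le2^{\theta+2}$, then $\sum_{x\in Y}2^{-\min\{m_j(x),\theta\}}\le6$ by \eqref{eq:kraft}. By
convexity the average of $\min\{m_j(x),\theta\}$ over $Y$ is at least $\log|Y|-3$, and
Proposition~\ref{prop:han} gives \eqref{eq:hall}. If $|Y|>2^{\theta+2}$, then \eqref{eq:kraft} shows
that at least half of the points of $Y$ have $m_j(x)>\theta$. The right side of \eqref{eq:hall} is then
at least $\theta|Y|/4$. The left side is at most $k\gamma L|Y|\le\theta|Y|/4$, because a line $\lambda$
spans at most $k(|\lambda|-1)$ edges.

Every edge of $H$ lies in a fiber. Summing \eqref{eq:hall} over the fibers shows that we may take
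$c(x)=\lceil\rho(\sigma(x)+3K)\rceil$. Proposition~\ref{prop:han} gives $\mu(n)\le\rho\log n$, so
$\log W=(1+o(1))\log n$. Since $0\le\sigma(x)\le\log W$, the bound \eqref{eq:total} is at most
$2s(n)+(\max\{2,1+\rho\}+O(\eps))\log n$.
\end{proof}

When $s(n)$ is polynomial we can afford to label each line separately.

\begin{proof}[Proof of Proposition~\ref{prop:poly}]
Order $S$ as in Proposition~\ref{prop:blocks}, so that $\sum_\lambda(|\lambda|-1)\le n\log n$. Give names
of $O(\log n)$ bits to the points and to the lines of size at least 2. Let $r=(\log n)^{2/c}$, and call
a line \emph{big} if it has more than $n/r$ points. There are $O(r\log n)$ big lines, and two lines share
at most one point. So only $O(r^2\log^2n)$ points lie on two big lines; call them \emph{exceptional}.

Every point stores its name and its adjacency vector to the exceptional points. An exceptional point
also stores its index in this vector. Any other point $x$ considers the at most $\log n$ lines $\lambda$
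on which it is not last. For each, it stores the names of $\lambda$ and of its last point, its adjacency
to that point, and its label in $H[\lambda]\in\cF$. This decides adjacency in $H$. At most one of these
lines is big, so the size is at most
\[
  s(n)+r^{-c}s(n)\log n+O(r^2\log^2n)=(1+o(1))s(n).
\]
For subgraphs, Lemma~\ref{lem:linear} adds $\mu(n)+O(\log n)$ bits.
\end{proof}

\section{Optimality}

\subsection{Counting Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:lower}, part 1]
Labels of at most $b$ bits describe fewer than $2^{(b+1)n}$ graphs on $[n]$, so it suffices to count
graphs.

Let $m=\lceil n/\log n\rceil$. Map the vertices $1,\dots,m$ to the unit vectors of $\zo^m$, and the
other $n-m$ vertices to distinct vectors of weight 2. Different maps induce different graphs on $[n]$,
all in $\her(\cF^\square)$. There are at least $(\binom m2-n)^{n-m}=2^{(2-o(1))n\log n}$ of them, which
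gives the first bound. The second holds because a graph $H$ has $2^{e(H)}$ spanning subgraphs.

In the definition of $\rho$ it suffices to consider connected graphs. Fix a connected $G\in\cF$ with
$|G|\ge2$ and $e(G)=\rho'|G|\log|G|$. Let $H=G^d$ be its largest power with $m=|G|^d\le n$ vertices.
Then $H$ has $\rho'm\log m$ edges and maximum degree at most $d|G|$. At least $2^{e(H)-m}$ spanning
subgraphs of $H$ contain a fixed spanning tree, and each can be placed on $[m]$ in $m!$ ways. A connected
graph on $[m]$ has at most $m(d|G|)^m$ embeddings into $H$. So we obtain $2^{(1+\rho'-o(1))m\log m}$
distinct graphs. Since $m>n/|G|$ and $\rho'$ can be arbitrarily close to $\rho$, the third bound
follows.
\end{proof}

\subsection{The Factor Two}

Let $s$ be a sufficiently large integer. All implied constants below are absolute. Put
\[
  N=2^s,\qquad \eps=1/\log s,\qquad \Delta=2^{\lceil\sqrt s\,\rceil},\qquad
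  \beta=s^{3/4}/\Delta,\qquad k=\Delta^2 .
\]
Let $\cL$ be the set of strings of at most $2s$ bits. Fix a $\Delta$-regular bipartite graph $\Gamma$
with $m\le2^{s^{2/3}}$ vertices, and write its edges as $ab$ with $a$ on the left.

Given a matrix $U:[N]^2\to\zo$ and a vector $\alpha\in[N]^{V(\Gamma)}$, let $G_\alpha$ be the spanning
subgraph of $\Gamma$ that keeps the edges $ab$ with $U(\alpha_a,\alpha_b)=1$. These graphs have labels
$(a,\alpha_a)$ of $(1+o(1))s$ bits, and they will be our factors. Call $\alpha$ \emph{good} if all
degrees of $G_\alpha$ lie within $(1\pm\eps)s^{3/4}$, and any $t\le\sqrt\Delta$ vertices span at most
$s^{1/4}t$ edges. In that case
\begin{equation}\label{eq:good}
  \text{any $t\ge1$ vertices of $G_\alpha$ span at most } 2s^{1/4}t\log t \text{ edges}.
\end{equation}

We want a matrix $U$ for which a set of label pairs cannot account for many more entries than it has
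elements. An \emph{array} consists of at most $k$ rows $(u,A)$ and at most $k$ columns $(v,B)$, all in
$[N]\times\cL$. It is \emph{proper} if the $u$'s are distinct and the $v$'s are distinct. For
$T\subseteq\cL^2$ and $R\subseteq[N]^2$, its \emph{$(T,R)$-score} is a sum over the cells with
$(A,B)\in T$ and $(u,v)\notin R$. Such a cell contributes $1$ if $U(u,v)=1$, and $-3\beta$ otherwise.

\begin{lemma}\label{lem:matrix}
There is a matrix $U$ such that:
\begin{enumerate}[itemsep=0pt]
\item At least half of all $\alpha$ are good.
\item For every $T\subseteq\cL^2$ there is $R\subseteq[N]^2$ with $|R|\le k^2|T|$ such that every proper
array has $(T,R)$-score at most $8ks$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let the entries of $U$ be 1 independently with probability $\beta$. Almost all $\alpha$ are injective,
and then $G_\alpha$ keeps each edge of $\Gamma$ independently with probability $\beta$. By the Chernoff
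bound and a union bound, such an $\alpha$ fails to be good with probability at most
\[
  2me^{-\eps^2s^{3/4}/3}+\sum_{1\le t\le\sqrt\Delta}m^t(t\beta)^{s^{1/4}t}=o(1),
\]
where we used $t\beta\le\Delta^{-1/3}$. By Markov's inequality, part 1 holds with probability $1-o(1)$.

Next fix $T$ of size $t\ge1$ and a sequence of $t$ proper arrays. Score each array with $R$ equal to the
set of pairs $(u,v)$ that occur in the earlier arrays. The cells that are counted involve distinct
entries of $U$, so their contributions are independent. Each contribution $\xi$ satisfies
$\bE\,2^\xi=2\beta+(1-\beta)2^{-3\beta}\le1$. So the total score exceeds $8kst$ with probability at most
$2^{-8kst}$. There are at most $|\cL|^{2t}(N|\cL|+1)^{2kt}\le2^{7kst}$ choices of $T$ and the arrays.
Summing over $t$, with probability $1-o(1)$ no choice has total score above $8kst$.

Suppose this holds. Given $T$, start with $R=\emptyset$. While some proper array has score above $8ks$,
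add all its pairs $(u,v)$ to $R$. This stops within $|T|$ steps, which proves part 2.
\end{proof}

\noindent
Fix such a matrix $U$. We also need to hash two labels separately while keeping their average entropy.

\begin{proposition}\label{prop:hash}
Let $A,B,C$ be finite random variables, with $A,B\in\cL$. For every integer $r\ge1$ there are
$f,g:\cL\to\zo^r$ with
\[
  \Ent(f(A),g(B)\mid C)\ge\tfrac12\Ent(A\mid C)+\tfrac12\Ent(B\mid C)-2-\log(1+4^{-r}|\cL|).
\]
\end{proposition}
\begin{proof}
Choose $f,g$ independently and uniformly. It suffices to prove the bound in expectation for each value
of $C$. Let $p$ be the conditional law of $(A,B)$, with marginals $p_1,p_2$, and put $q_i=p_i+4^{-r}$.
For fixed $(x,y)$, the expected $p$-mass of the pairs with the same hash values as $(x,y)$ is at most
\[
  4^{-r}+2^{-r}p_1(x)+2^{-r}p_2(y)+p(x,y)\le4\sqrt{q_1(x)q_2(y)} .
\]
By Jensen's inequality, the expected entropy is at least
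$\frac12\bE\log\frac1{q_1(A)}+\frac12\bE\log\frac1{q_2(B)}-2$. By Jensen's inequality again,
$\bE\log\frac{q_1(A)}{p_1(A)}\le\log(1+4^{-r}|\cL|)$, and the same holds for $B$.
\end{proof}

The next lemma describes the effect of one factor. In its application, the randomness that remains
after fixing $\alpha$ comes from the other factors.

\begin{lemma}\label{lem:step}
Fix a decoder $D$. Let $\alpha$ be a uniformly random good vector. Let $\ell=(\ell_c)_{c\in V(\Gamma)}$
be random labels in $\cL$, jointly distributed with $\alpha$, that always form a correct labeling of
$G_\alpha$ for $D$. Then
\[
  \frac1m\sum_c\Ent(\ell_c)\ \ge\ s+\frac1{2m}\sum_c\Ent(\ell_c\mid\alpha)-O(\eps s).
\]
\end{lemma}
\begin{proof}
\emph{Step 1: removing correlations.}
Let $X_c=(\alpha_c,\ell_c)$, so that $\Ent(X_c)\le4s$. Put $J=\lceil\eps^2m\rceil$. Independently choose
uniform vertices $c_1,\dots,c_J$ and a uniform $j\in\{0,\dots,J-1\}$, and let
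$Z_0=(j,c_1,\dots,c_j,X_{c_1},\dots,X_{c_j})$. For each vertex $c$, the chain rule gives
\begin{equation}\label{eq:pin1}
  \frac Jm\sum_{c'}\Inf(X_c;X_{c'}\mid Z_0)
  =\Inf(X_c;X_{c_1},\dots,X_{c_J}\mid c_1,\dots,c_J)\le4s .
\end{equation}
Since $\Ent(\alpha)\ge ms-1$, we also have
\begin{equation}\label{eq:pin2}
  \sum_c\big(s-\Ent(\alpha_c\mid Z_0)\big)\le ms-\Ent(\alpha\mid Z_0)\le1+4s(J-1)=O(\eps^2sm).
\end{equation}

Choose an independent uniform edge $ab$ of $\Gamma$, and put $Z=(Z_0,a,b)$, $(u,A)=X_a$, and
$(v,B)=X_b$. Write $\bP^*,\bE^*,\Ent^*$ for probability, expectation, and entropy conditioned on the
event $U(u,v)=1$. Since $\alpha$ is good, this event has probability $(1\pm\eps)\beta$ given any value of
$(\alpha,\ell,Z_0,a)$. Therefore:
\begin{itemize}
\item[$(*)$] Passing to $\bP^*$ changes the law of $(\alpha,\ell,Z_0,a)$ pointwise by a factor
$1+O(\eps)$. The same holds with $b$ in place of $a$.
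\end{itemize}

Call a value of $u$ or $v$ \emph{spread} if its conditional probability given $Z$, under $\bP$, is at
most $2^{\eps s}/N$. By \eqref{eq:pin2}, the variable $\log(N\,\bP[u\mid Z])$ has mean $O(\eps^2s)$. Its
negative part has mean at most 1, because $t\log(1/t)\le1$. By Markov's inequality and $(*)$, both $u$
and $v$ are spread with $\bP^*$-probability $1-O(\eps)$.

Let $\nu$ be the law of $(Z,u,A,v,B)$ under $\bP$. Let $\nu'$ be the law under which $(Z,u,A)$ and
$(Z,v,B)$ are distributed as before, but $(u,A)$ and $(v,B)$ are independent given $Z$. Put
$\varphi(t)=t\ln t-t+1\ge0$. By \eqref{eq:pin1},
\[
  \sum\nu'\,\varphi(\nu/\nu')=\ln2\cdot\Inf(u,A;v,B\mid Z)\le\frac{4s}{\eps^2\Delta}\le s^{1/3}\beta .
\]
The decoder never errs under $\nu$, and $\varphi(0)=1$. Also $\varphi(t)=\Omega(t\sqrt s)$ for
$t>\beta^{-1/4}$. Hence
\begin{equation}\label{eq:close}
  \nu'[D(A,B)=1,\ U(u,v)=0]\le s^{1/3}\beta,\qquad
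  \nu[\nu/\nu'>\beta^{-1/4}]=O(s^{-1/6}\beta).
\end{equation}

\medskip\noindent\emph{Step 2: the label pair has as much entropy as the matrix position.}
Let $r=\lfloor(1-2\eps)s\rfloor$, let $f,g:\cL\to\zo^r$ be arbitrary, and put $Y=(f(A),g(B))$. We claim
that
\begin{equation}\label{eq:compress}
  \Ent^*(u,v\mid Y)\le\Ent^*(A,B\mid Y)+O(\eps s).
\end{equation}
Let $T$ be the support of $(A,B)$ under $\bP^*$, so that $D=1$ on $T$. For $(A,B)\in T$ put
\[
  \tau=\min\big\{\lceil\log(1/\bP^*[A,B\mid Y])\rceil,\ 4s+2\big\}.
\]
Then $\bE^*\tau\le\Ent^*(A,B\mid Y)+1$. The values of $(Y,\tau)$ partition $T$ into sets $T_{Y,\tau}$ of
size at most $2^\tau$. Let $R_{Y,\tau}$ be the corresponding sets from Lemma~\ref{lem:matrix}. Let $\cE$
be the event that $u$ and $v$ are spread, $(A,B)\in T$, and $(u,v)\notin R_{Y,\tau}$.

Under $\nu'$, the pairs $(u,A)$ and $(v,B)$ remain independent given $(Z,Y)$. Draw $(Z,Y)$ from $\nu'$,
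and then draw $k$ conditionally independent copies of each pair. Discard the copies whose first entry is
not spread. This gives a random array. Two given copies of $(u,A)$ have the same spread value of $u$ with
probability
\[
  \bE_Z\sum_{h\in\zo^r}\ \sum_{u\text{ spread}}\bP[u,\ f(A)=h\mid Z]\;\bP[u\mid Z,\ f(A)=h]
  \le\frac{2^{\eps s}}N\,2^r\le2^{-\eps s}.
\]
The same holds for $v$, so the array is proper except with probability $k^22^{-\eps s}$.

Sum its $(T_{Y,\tau},R_{Y,\tau})$-scores over the $4s+3$ values of $\tau$. The sum is always at most
$k^2$, and it is $O(ks^2)$ when the array is proper. Before the discarding, each cell has law $\nu'$.
So the sum has expectation
\[
  k^2\big(\nu'[\cE,\ U(u,v)=1]-3\beta\,\nu'[\cE,\ U(u,v)=0]\big).
\]
Since $D(A,B)=1$ on $\cE$, the first part of \eqref{eq:close} gives
\[
  \nu'[\cE,\ U(u,v)=1]\le3s^{1/3}\beta^2+O(s^2/k)+k^22^{-\eps s}\le\beta^{3/2}.
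\]
The second part then gives
$\bP^*[\cE]\le\frac2\beta\big(O(s^{-1/6}\beta)+\beta^{-1/4}\beta^{3/2}\big)=O(\eps)$.
Thus $(u,v)\in R_{Y,\tau}$ with $\bP^*$-probability $1-O(\eps)$. Reveal $\tau$ and whether this event
holds, at a cost of $O(\log s)$ bits. We get
\[
  \Ent^*(u,v\mid Y)\le O(\log s)+\bE^*\log(k^22^\tau)+O(\eps)\cdot2s ,
\]
which proves \eqref{eq:compress}, since $\log k=O(\sqrt s)$.

\medskip\noindent\emph{Step 3: conclusion.}
Add $\Ent^*(Y)$ to both sides of \eqref{eq:compress}. Since $Y$ is a function of $(A,B)$,
\[
  \Ent^*(A)+\Ent^*(B)\ge\Ent^*(A,B)\ge\Ent^*(u,v)+\Ent^*(Y\mid u,v)-O(\eps s).
\]
At least half of all $\alpha$ are good, so each value of $(u,v)$ has $\bP^*$-probability at most
$4/(\beta N^2)$. Hence $\Ent^*(u,v)\ge2s-O(\sqrt s)$. Choosing $f,g$ by Proposition~\ref{prop:hash}, we
obtain
\begin{equation}\label{eq:pair}
  \Ent^*(A)+\Ent^*(B)\ge2s+\tfrac12\Ent^*(A\mid u,v)+\tfrac12\Ent^*(B\mid u,v)-O(\eps s).
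\end{equation}
It remains to return to $\bP$. By $(*)$ the two laws of $A$ are at total variation distance $O(\eps)$.
Fano's inequality and $\log m\le\eps s$ then give $\Ent^*(A)\le\Ent(A\mid a)+O(\eps s)$. Given
$(\alpha,a,b)$, the law of $A$ is the same under $\bP$ and $\bP^*$, and it does not depend on $b$. So
$(*)$ also gives
\[
  \Ent^*(A\mid u,v)\ge\Ent^*(A\mid\alpha,a,b)\ge\Ent(A\mid\alpha,a)-O(\eps s).
\]
The same estimates hold for $B$. Since $a$ and $b$ are uniform on the two equal sides of $\Gamma$,
substituting in \eqref{eq:pair} and dividing by 2 proves the lemma.
\end{proof}

\begin{proposition}\label{prop:product}
Any scheme that labels all the graphs $G_{\alpha^1}\square\dotsm\square G_{\alpha^d}$ with
$\alpha^1,\dots,\alpha^d$ good uses a label of at least $(2-2^{1-d})s-O(\eps s)$ bits.
\end{proposition}
\begin{proof}
We may assume that all labels lie in $\cL$. Choose $\alpha^1,\dots,\alpha^d$ independently and uniformly
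among the good vectors, and let $\ell$ be the labeling of the product. Let $h_t$ be the average of
$\Ent(\ell(x)\mid\alpha^1,\dots,\alpha^t)$ over $x\in V(\Gamma)^d$.

Fix $\alpha^1,\dots,\alpha^{t-1}$ and a line in direction $t$. The labels on this line form a correct
labeling of $G_{\alpha^t}$, so Lemma~\ref{lem:step} applies to them. Averaging gives
$h_{t-1}\ge s+h_t/2-O(\eps s)$. Since $h_d\ge0$, it follows that $h_0\ge(2-2^{1-d})s-O(\eps s)$. Finally,
labels of at most $b$ bits have entropy at most $b+1$.
\end{proof}

To obtain a single class we take a union over many values of $s$. High girth keeps the later stages
from affecting the earlier ones.

\begin{proof}[Proof of Theorem~\ref{thm:lower}, part 2]
For all $\Delta,g\ge3$ there is a $\Delta$-regular graph of girth greater than $g$ with $\Delta^{O(g)}$
vertices \cite{ES63}, and taking a double cover makes it bipartite. Set $n_0=3$. At stage $i\ge1$, choose
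$s_i\ge2^i$ larger than its predecessors, and so large that the construction above can use a graph
$\Gamma_i$ of girth greater than $n_{i-1}$. Put $n_i=|\Gamma_i|^i$. Then $n_i>n_{i-1}$ and
$\log n_i\le s_i^{2/3}\log s_i$. Let $\cF$ consist of all induced subgraphs of the graphs $G_\alpha$ with
$\alpha$ good, over all stages.

Label the forests in $\cF$ with $O(\log n)$ bits, by giving each vertex its own name and that of its
parent. In any other graph, coming from stage $j$, give vertex $a$ the label $(j,a,\alpha_a)$. Let $s(n)$
be the size of this scheme. A graph in $\cF$ with at most $n_i$ vertices is a forest or comes from a
stage $j\le i$. Hence $s(n_i)\le s_i+O(\log n_i)$. Together with the case $d=1$ of
Proposition~\ref{prop:product}, this gives $s(n_i)=(1+o(1))s_i$. For the same reason, \eqref{eq:good}
and Proposition~\ref{prop:han} give
\[
  \mu(n_i)\le2s_i^{1/4}\log n_i\le2s_i^{11/12}\log s_i=o(s_i).
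\]
Finally, Proposition~\ref{prop:product} with $d=i$ shows that the $n_i$-vertex graphs in
$\her(\cF^\square)$ need labels of $(2-o(1))s_i$ bits.
\end{proof}

\section{Time Complexity}

The decoders of \cite{EHZ23} run in time polynomial in the label length, given the decoder for $\cF$. We
do not obtain this for Theorem~\ref{thm:main}. The lists in Lemmas~\ref{lem:tries} and~\ref{lem:linear}
are independent of the input graph, but we only prove that they exist, and finding the entries needed by
exhaustive search is slow. It remains open whether the same constants can be reached with
polynomial-time decoding. We have also made no attempt to optimize the $o(\log n)$ terms.

\end{document}
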